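\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[margin=0.9in]{geometry}
\usepackage{enumitem}
\newtheorem{observation}{Observation}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\fwd}{\operatorname{fwd}}
\newcommand{\bwd}{\operatorname{bwd}}
\newcommand{\light}{\operatorname{light}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\vin}{\operatorname{in}}
\newcommand{\vout}{\operatorname{out}}
\newcommand{\opt}{S_{\text{opt}}}

\begin{document}
\title{Weighted Unit-Disk Coverage with Centers on Both Sides of a Strip}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
Given $n$ points and $m$ weighted unit disks in the plane, we seek a cover of the points by disks of minimum total weight. Let $N=n+m$. Liu and Wang solved this problem in $O(n\sqrt m\log^2m+N\log N)$ time when a line separates the points from the disk centers. We improve their bound and no longer require the centers to lie on one side. If the points lie in a strip and the centers lie outside it, with $\mu$ centers on the less populated side, our algorithm takes $O(N\log N+\mu N\log^{O(1)}N)$ time. The line-separable problem is the case $\mu=0$. For unrestricted $\mu$ the time is nearly quadratic, where the previous bound was cubic. Under the Orthogonal Vectors Hypothesis, the exponent of our running time is optimal for $\mu=N^\gamma$, for every $0<\gamma\le1$. The algorithm also solves the weighted halfplane coverage problem within the same bound, with $\mu$ the number of upper halfplanes.
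\end{abstract}

\section{Introduction}
\label{sec:intro}

Consider a set $P$ of $n$ points and a set $S$ of $m$ disks with positive weights, and let $N=n+m$. In the {\em disk coverage} problem, we look for a subset of $S$ of minimum total weight that covers $P$. Already for congruent disks of equal weight, this is NP-hard~\cite{FG88}.

The {\em line-separable unit-disk} version, in which the disks are congruent and a line separates their centers from $P$, is tractable. For equal weights, successive algorithms achieved $O(m^2n)$~\cite{AEMN06}, $O(nm+n\log n)$~\cite{CDD10}, and $O(N\log N)$ time~\cite{LW23}. For arbitrary weights, Pedersen and Wang~\cite{PW22} obtained $O(nm\log N)$ time, as well as $O(N\log N+\kappa\log m)$ time when $\kappa$ pairs of disks intersect. The best published bound we know of is $O(n\sqrt m\log^2m+N\log N)$, due to Liu and Wang~\cite{LW24}.

We study the more general {\em strip-separable} version: $P$ lies in a strip, and the centers lie outside the strip, on either side. Let $\mu$ be the number of centers on the side that has fewer of them. Amb\"uhl, Erlebach, Mihal\'ak, and Nunkesser~\cite{AEMN06} solved this version as a step in approximating weighted dominating sets in unit disk graphs. Their dynamic program has a state for each point and each pair of disks from opposite sides, and it can be run in $O(m^2n+n\log n)$ time (see also~\cite{FL17}). We are not aware of an earlier subcubic algorithm. If centers are allowed inside the strip, the problem becomes NP-hard~\cite{FL17}.

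We solve the weighted strip-separable problem deterministically in
\[
O(N\log N+\mu N\log^{O(1)}N)
\]
time (Theorem~\ref{thm:main}). For $\mu=0$, this lowers the bound of~\cite{LW24} to $O(N\log N)$. The time stays below $N^{3/2}$ even if $N^{1/2-\varepsilon}$ centers violate line-separability by lying beyond the points, and it is always nearly quadratic or better. We also prove that the product $\mu N$ is necessary, up to a factor $N^{o(1)}$, unless the Orthogonal Vectors Hypothesis fails (Theorem~\ref{thm:lower}). This determines the exponent of the problem over the whole range of $\mu$, conditionally on that hypothesis. We have not tried to optimize the polylogarithmic factor.

\paragraph{\bf The halfplane coverage problem.}
Halfplanes behave like disks whose centers are infinitely far below or above $P$. For $m=n$, the bounds of~\cite{LW24} are $O(n^{3/2}\log^2n)$ for weighted lower halfplanes and $O(n^{7/2}\log^2n)$ for arbitrary weighted halfplanes. The latter comes from a reduction to $O(n^2)$ lower-only instances~\cite{PW22}. Our algorithm handles both kinds of halfplanes directly, in the time stated above, where $\mu$ is the number of upper halfplanes. For $\mu=0$ it matches the $\Omega(N\log N)$ bound of Wang and Xue~\cite{WX24} for algebraic decision trees.

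\paragraph{\bf The hitting set problem.}
For congruent disks, exchanging the roles of points and centers turns hitting into covering. Our bound therefore also applies to hitting unit disks centered in a strip by weighted points outside it, with $\mu$ counting the points on one side. Point-line duality similarly gives $O(N\log N)$ time for hitting lower halfplanes. Hitting arbitrary halfplanes is not dual to covering; an $O(n^{5/2}\log^2n)$ time algorithm for it appears in~\cite{LW25}.

\paragraph{\bf Other related work.}
Chan and Grant~\cite{CG14} gave a polynomial-time dynamic program for weighted covering by pseudodisks with a common point, and proved APX-hardness for a number of other simple shapes. Disks of different radii centered on a line are treated in~\cite{PW22,LW23}.

\paragraph{\bf Our approach.}
As in~\cite{PW22}, we sort $P$ from left to right and view a disk as the set of intervals of points that it covers. For equal weights, few of these intervals are needed~\cite{LW23,WX24}. For arbitrary weights, we select $O(N)$ disk-point pairs, called {\em anchors}, such that each disk of some optimal solution is in use at one of its anchors. This settles the case $\mu=0$.

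With two sides, we follow~\cite{AEMN06} in keeping one current disk from each side. Anchors no longer suffice, because one disk can be replaced at a place determined by the other. Our main observation is that, outside a single interval, two disks from opposite sides can cover a stretch of points only by {\em partitioning} it. Thus the incidence string of one disk equals the complemented incidence string of the other on that stretch. This lets us represent all the missing transitions by string matching, in a graph of size roughly $\mu N$, and finish with one shortest path computation. The supporting tools are known: matrix searching~\cite{AKMSW87}, the sorted lists of the positional Burrows--Wheeler transform~\cite{Durbin14}, and the canonical subsets of range trees~\cite{BCKO08}.

\paragraph{\bf Outline.}
Section~\ref{sec:pre} collects notation and basic facts. Section~\ref{sec:algo} reduces the problem to a shortest path computation, and Section~\ref{sec:impl} shows how to build the graph. Section~\ref{sec:lower} proves the lower bound.

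\section{Preliminaries}
\label{sec:pre}

We work on the real RAM, and $\tO(\cdot)$ hides factors polylogarithmic in $N$. Disks are closed and have radius $1$, and $w(s)$ is the weight of $s$. General position is not needed. The strip is horizontal. Let $A$ consist of the disks centered on or below its lower boundary, and let $B$ consist of the others, which are centered on or above its upper boundary. We call $A$ and $B$ the two {\em sides}, and assume $|B|=\mu$.

Sort $P$ by $x$-coordinate as $p_1,\ldots,p_n$, where $p_i=(x_i,y_i)$, and identify $p_i$ with its index. Thus $i\in s$ means that $s$ covers $p_i$. A {\em position} is an integer in $[0,n]$. For positions $l$ and $r$ we write $(l,r]=\{l+1,\ldots,r\}$, which is empty if $l\ge r$. A {\em run} of a disk, or of a pair of disks, is a maximal nonempty interval $(l,r]$ covered by the disk or by the union of the pair.

We rank the disks by weight, breaking ties in a fixed way; {\em lighter} always refers to this ranking. For a side $F$, let $\lambda_F(i)$ be the lightest disk of $F$ covering $i$, if there is one. Separately, we order each side by the $x$-coordinates of the centers, with ties broken arbitrarily, and denote this order by $<$.

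\begin{lemma}\label{lem:monge}
For each side there is a function $\Phi(i,s)$, computable in constant time and with values in the lexicographically ordered group $\mathbb R^2$, such that $i\in s$ if and only if $\Phi(i,s)\le0$, and
\[
\Phi(i,s)+\Phi(j,s')\le\Phi(i,s')+\Phi(j,s)\qquad\text{for all }i<j\text{ and }s<s'.
\]
\end{lemma}
\begin{proof}
By reflection, it suffices to treat $A$. Let $(x_s,y_s)$ be the center of $s$, and put
\[
\varphi(u)=\Bigl(\max\{0,|u|-1\},\,-\sqrt{\max\{0,1-u^2\}}\Bigr),\qquad
\Phi(i,s)=\varphi(x_i-x_s)+(0,y_i-y_s).
\]
The first claim holds because $y_i\ge y_s$. In the inequality, the $y$-terms cancel, and both sides are equal if $x_i=x_j$ or $x_s=x_{s'}$. Otherwise the two arguments of $\varphi$ on the left lie strictly between the two on the right and have the same sum. The first component of $\varphi$ is convex, so it satisfies the inequality. It does so with equality only if all four arguments lie in one of $(-\infty,-1]$, $[-1,1]$, $[1,\infty)$. On each of these intervals the second component is convex. \qed
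\end{proof}

For $s<s'$ on the same side, we say that $s$ {\em beats} $s'$ at $i$ if $\Phi(i,s)\le\Phi(i,s')$; otherwise $s'$ beats $s$ at $i$. At each index this totally orders the side. Lemma~\ref{lem:monge} gives the following.

\begin{observation}\label{obs:beat}
A disk that beats, at $i$, a disk covering $i$ also covers $i$. If $s<s'$, then $s$ beats $s'$ on a prefix of the indices, and $s'$ beats $s$ on the remaining suffix.
\end{observation}

\begin{observation}\label{obs:overlap}
For $a\in A$ and $b\in B$, all points of $P$ covered by both $a$ and $b$ lie in a single run of $\{a,b\}$.
\end{observation}
\begin{proof}
Let $z$ be any point of the plane in both disks. Each disk contains the vertical segment from $z$ to the height of its own center. Hence $a\cup b$ contains the whole vertical section of the strip at the abscissa of $z$. The abscissae of such points $z$ form an interval, by convexity. \qed
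\end{proof}

For a position $x$, let $R(x)$ be the set of positions obtained by rounding $x$ up or down to a multiple of $2^k$, for some $k\ge0$. It has $O(\log N)$ elements.

\begin{observation}\label{obs:split}
Every range $[x,x']$ of positions contains a position $t$, its {\em split}, that belongs to $R(z)$ for every position $z\in[x,x']$.
\end{observation}
\begin{proof}
If $x=0$, take $t=0$. Otherwise take $t$ divisible by the largest possible power $2^k$. It is the only multiple of $2^k$ in the range, so each $z$ rounds to it in one direction. \qed
\end{proof}

\section{Algorithm description and correctness}
\label{sec:algo}

All our graphs are directed. Each edge is either {\em free}, with length $0$, or {\em pays for} a disk $s$, with length $w(s)$. Every source-to-sink path will pay for a cover, and if a cover exists, some such path will have length at most the optimal weight. A shortest path then yields an optimal cover, and the absence of a path shows that there is no cover.

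For the analysis, assume that a cover exists. Among the optimal covers, let $\opt$ minimize the sum of the ranks of its disks. A {\em private point} of $s\in\opt$ is a point covered by no other disk of $\opt$. Every $s\in\opt$ has one, and
\begin{equation}\label{eq:exchange}
\text{no disk lighter than $s$ covers all private points of $s$,}
\end{equation}
since we could otherwise exchange $s$ for that disk.

Let $I(s)$ be the set of indices at which $s$ beats all other disks of $\opt$ on its side. By Observation~\ref{obs:beat}, $I(s)$ is an interval containing the private points of $s$. If $\opt$ uses the side $F$, the intervals of the disks of $\opt\cap F$ partition $[1,n]$. Moreover, if $i\in I(s)$ is covered by some disk of $\opt\cap F$, then it is covered by $s$.

\subsection{Anchors}
\label{sec:anchors}

Insert the disks of a side $F$ one by one, lightest first. At any time, let $\tp(i)$ be the inserted disk that beats all other inserted disks at $i$. By Observation~\ref{obs:beat}, $\tp(1)\le\cdots\le\tp(n)$. An index $i$ with $\tp(i)\ne\tp(i+1)$ is a {\em breakpoint}. The indices at which $s$ beats all lighter disks of $F$ form an interval $M(s)$. We define the {\em fixed anchors} of $s$ from the tops and breakpoints just before $s$ is inserted.
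\begin{itemize}
\item If $M(s)=[\alpha,\beta]$ is nonempty, they are $(s,\alpha)$, $(s,\beta)$, and $(s,i)$ for every breakpoint $i\in[\alpha,\beta)$.
\item If $M(s)$ is empty, let $e$ be the last index with $\tp(e)<s$, or $e=0$ if there is none. If $e>0$, the only fixed anchor is $(s,e)$.
\end{itemize}
An insertion destroys the breakpoints in $[\alpha,\beta)$ and creates at most two, so $F$ has at most $4|F|$ fixed anchors. It also has at most $n$ {\em point anchors}, namely the pairs $(\lambda_F(i),i)$.

Call $s\in\opt$ {\em loose} if it has no fixed anchor $(s,i)$ with $i\in I(s)$.

\begin{lemma}\label{lem:anchor}
If $s\in\opt\cap F$ is loose, then $s=\lambda_F(q)$ for a private point $q$ of $s$. No two loose disks of $F$ have adjacent intervals.
\end{lemma}
\begin{proof}
Let $s$ be loose. By \eqref{eq:exchange}, no lighter disk beats $s$ throughout $I(s)$.

Suppose that $M(s)$ is empty. Then $\tp(e)<s$ beats $s$ at $e$, and hence on $[1,e]$. Likewise $\tp(e+1)>s$ beats $s$ on $[e+1,n]$. (An empty range is ignored.) Since $e\notin I(s)$, one of these ranges contains $I(s)$, a contradiction.

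So $M(s)=[\alpha,\beta]$ is nonempty, and $I(s)$ contains neither $\alpha$ nor $\beta$. If $\alpha>1$, the disk $\tp(\alpha-1)$ beats $s$ at $\alpha-1$ and is beaten by $s$ at $\alpha$, so it beats $s$ on all of $[1,\alpha-1]$. Thus $I(s)$ is not to the left of $\alpha$. Symmetrically, it is not to the right of $\beta$. It therefore lies strictly between them and contains no breakpoint.

If $s$ is the lightest disk of $F$, any private point $q$ will do. Otherwise a single disk is the top throughout $I(s)$, and by \eqref{eq:exchange} it misses a private point $q$ of $s$. Then all disks of $F$ lighter than $s$ miss $q$, so $s=\lambda_F(q)$.

Finally, the two indices adjacent to $I(s)$ belong to $M(s)$. The disks of $\opt\cap F$ whose intervals contain them beat $s$ there, and so are heavier than $s$. Two adjacent disks cannot each be heavier than the other. \qed
\end{proof}

In particular, every $s\in\opt$ has an anchor $(s,i)$, of one kind or the other, with $i\in I(s)$.

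\subsection{The case of one side}
\label{sec:oneside}

Suppose that only one side is present. Take the positions as vertices, with source $0$, sink $n$, and a free edge from each $i>0$ to $i-1$. For each anchor $(s,i)$ with $i\in s$, let $(l,r]$ be the run of $s$ containing $i$, and add an edge from $l$ to $r$ that pays for $s$. The graph has size $O(N)$.

Any path from $0$ to $n$ pays for a cover. Conversely, each $s\in\opt$ covers $I(s)$ and has an anchor in it, so one of its selected runs contains $I(s)$. Following these runs from left to right, with free steps back in between, gives a path of optimal length.

\subsection{The graph for two sides}
\label{sec:graph}

Now let $\mu\ge1$. We first apply Section~\ref{sec:oneside} to $A$ alone and to $B$ alone, and in the end return the best cover found. We may thus assume that $\opt$ uses both sides.

Give each disk a binary string $\sigma_s$ of length $n$. For $a\in A$, let $\sigma_a(i)=1$ exactly when $i\in a$. For $b\in B$, let $\sigma_b(i)=1$ exactly when $i\notin b$. Two disks {\em agree} on an interval $J$ if their strings are equal on $J$. So $a\in A$ and $b\in B$ agree on $J$ precisely when each point of $J$ is covered by exactly one of them. Let $\light(s,J)$ be the lightest disk of $B$ that agrees with $s$ on $J$, if any does.

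\begin{observation}\label{obs:light}
If $q\in J$ and $s$ agrees with $c=\lambda_B(q)$ on $J$, then $\light(s,J)=c$.
\end{observation}

Indeed, every disk of $B$ that agrees with $s$ on $J$ agrees with $c$ at $q$, and hence covers $q$.

\paragraph{\bf Runs.}
We select the following {\em primary} runs of pairs $\{a,b\}$ with $a\in A$ and $b\in B$, whenever they exist.
\begin{enumerate}
\item For each anchor $(a,i)$ of $A$ and each $b$, the run containing $i$.
\item For each {\em fixed} anchor $(b,i)$ of $B$ and each $a$, the run containing $i$.
\item For each $a$ and $b$, the run of Observation~\ref{obs:overlap}.
\end{enumerate}
There are $O(\mu N)$ primary runs. We cannot afford to include the point anchors of $B$, which would give $nm$ runs. Let $K$ consist of the pairs $(a,l)$ and $(a,r)$, over all primary runs $(l,r]$ of pairs $\{a,b\}$.

For each $(a,i)\in K$ and each $t\in R(i)\setminus\{i\}$, let $J$ be the nonempty one of $(i,t]$ and $(t,i]$. If $c=\light(a,J)$ exists, we select the run of $\{a,c\}$ containing $J$ as a {\em secondary} run.

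\paragraph{\bf Connecting graphs.}
The remaining transitions are supplied by the next lemma, which is proved in Section~\ref{sec:connector}.

\begin{lemma}\label{lem:connector}
In $\tO(\mu n+|K|)$ time we can build a graph $H$ that has a vertex $\vin(b,l)$ for each $b\in B$ and each position $l$, has a vertex $\vout(a,j)$ for each $(a,j)\in K$, and satisfies the following.
\begin{enumerate}[label=(\alph*)]
\item For any path from $\vin(b,l)$ to $\vout(a,j)$, the disks $a$ and $b$, together with the disks paid for on the path, cover $(l,j]$.
\item If $a$ and $b$ agree on $(l,j]$, which may be empty, there is such a path of length $0$.
\item Suppose that $l\le i<q\le j$ and $q\notin b$. If $a$ agrees with $b$ on $(l,i]$ and with $c=\lambda_B(q)$ on $(i,j]$, there is such a path of length at most $w(c)$.
\end{enumerate}
\end{lemma}

We also apply the lemma to the left-right mirror image of the instance and reverse all edges. This gives a graph $H'$ with vertices $\vin'(a,j)$ for $(a,j)\in K$ and $\vout'(b,r)$. Paths between them satisfy the mirrored statements for the interval $(j,r]$.

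\paragraph{\bf The graph $G$.}
Besides $H$ and $H'$, the graph $G$ has vertices $X(i)$ and $X(b,i)$ for all positions $i$ and all $b\in B$. It also has vertices $Y(a,l)$ and $Y(a,r)$ for each selected run $(l,r]$ of a pair $\{a,b\}$. The source is $X(0)$ and the sink is $X(n)$. The edges are as follows.
\begin{enumerate}
\item $X(i)\to X(b,i)$ pays for $b$, and $X(b,i)\to X(i)$ is free.
\item $X(b,i)\to X(b,i-1)$ is free. So is $Y(a,i)\to Y(a,i')$, where $i'$ is the largest position below $i$ for which $Y(a,i')$ exists.
\item Each selected run $(l,r]$ of $\{a,b\}$ gives four edges, from $X(b,l)$ or $Y(a,l)$ to $X(b,r)$ or $Y(a,r)$. The two leaving $X(b,l)$ pay for $a$, and the two leaving $Y(a,l)$ pay for $b$.
\item $X(b,l)\to\vin(b,l)$ is free, and $\vout(a,j)\to Y(a,j)$ pays for $a$.
\item $Y(a,j)\to\vin'(a,j)$ is free, and $\vout'(b,r)\to X(b,r)$ pays for $b$.
\end{enumerate}

\subsection{Algorithm correctness}
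\label{sec:correct}

Whenever a path from $X(0)$ reaches $X(i)$, $X(b,i)$, or $Y(a,i)$, the disks paid for so far cover $(0,i]$ and include the disk named in the vertex. This follows by induction along the path, using Lemma~\ref{lem:connector}(a) for passages through $H$ and $H'$. Hence every path to the sink pays for a cover. The converse is the following lemma.

\begin{lemma}\label{lem:complete}
If $\opt$ uses both sides, $G$ has a path from $X(0)$ to $X(n)$ whose length is at most the weight of $\opt$.
\end{lemma}
\begin{proof}
Fix $a\in\opt\cap A$, and write $I(a)=(l,r]$. The intervals of the disks of $\opt\cap B$ cut $I(a)$ into nonempty {\em pieces} $J_1,\ldots,J_k$, from left to right, with $J_h=I(a)\cap I(b_h)$. Each $J_h$ is covered by $a\cup b_h$. We will find a path from $X(b_1,l)$ to $X(b_k,r)$ of length at most $w(a)+w(b_2)+\cdots+w(b_k)$.

These paths suffice. We start with $X(0)\to X(b_1,0)$ and concatenate the paths of the disks of $\opt\cap A$ from left to right. When the disk of $B$ changes exactly at the position $r$ between two of them, we pass through $X(r)$ and pay for the new disk. We end with a free edge to $X(n)$. Each disk of $\opt$ is charged once.

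Call $J_h$ {\em marked} if it is contained in a primary run of $\{a,b_h\}$, and denote that run by $(l_h,r_h]$. We note three facts.
\begin{itemize}
\item Some piece is marked, because $a$ has an anchor in $I(a)$.
\item If $J_h$ is unmarked, then none of its points is covered by both $a$ and $b_h$, so $a$ and $b_h$ agree on it.
\item If $J_h$ is unmarked and $1<h<k$, then $J_h=I(b_h)$, so $b_h$ is loose. By Lemma~\ref{lem:anchor}, $b_h=\lambda_B(q_h)$ for a private point $q_h\in J_h$, and no two such pieces are adjacent.
\end{itemize}
Thus at most two pieces precede the first marked piece, at most two follow the last one, and at most one lies between consecutive marked pieces.

We cross each marked piece $J_h$ by an edge of its run. The edge starts at $X(b_1,l_1)$ and pays for $a$ if $h=1$; otherwise it starts at $Y(a,l_h)$ and pays for $b_h$. It ends at $X(b_k,r_k)$ if $h=k$, and at $Y(a,r_h)$ otherwise. It remains to join these edges.

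{\em Reaching the first marked piece $J_f$.} If $f=1$, free edges lead from $X(b_1,l)$ to $X(b_1,l_1)$. If $f=2$, then $(l,l_2]\subseteq J_1$, so by Lemma~\ref{lem:connector}(b) we reach $Y(a,l_2)$ at cost $w(a)$. If $f=3$, the point $q_2$ is covered by none of $a,b_1,b_3$, and so $q_2\le l_3\le\max J_2$. Lemma~\ref{lem:connector}(c), with $i=\max J_1$ and $j=l_3$, takes us to $Y(a,l_3)$ at cost at most $w(a)+w(b_2)$.

{\em Between consecutive marked pieces.} If these are $J_h$ and $J_{h+1}$, then $r_h\ge l_{h+1}$, and free edges suffice. Suppose that they are $J_{h-1}$ and $J_{h+1}$. Neither of their runs contains $q_h$, so
\[
q_h\in(r_{h-1},l_{h+1}]\subseteq J_h .
\]
Let $t$ be the split of $[r_{h-1},l_{h+1}]$, and let $J$ be the one of $(r_{h-1},t]$ and $(t,l_{h+1}]$ that contains $q_h$. By Observation~\ref{obs:light}, $\light(a,J)=b_h$. Both $(a,r_{h-1})$ and $(a,l_{h+1})$ are in $K$, so the run of $\{a,b_h\}$ containing $J$ is secondary. This run contains all of $J_h$. One of its edges, together with free edges, leads from $Y(a,r_{h-1})$ to $Y(a,l_{h+1})$ at cost $w(b_h)$.

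{\em Leaving the last marked piece $J_g$.} This mirrors the first step. If $g=k$, free edges lead to $X(b_k,r)$. Otherwise we go from $Y(a,r_g)$ through $H'$ to $X(b_k,r)$. The cost is $w(b_k)$ if $g=k-1$, and at most $w(b_{k-1})+w(b_k)$ if $g=k-2$. \qed
\end{proof}

\section{Algorithm implementation}
\label{sec:impl}

\subsection{Computing the anchors and the runs of one side}

\begin{lemma}\label{lem:oneside}
The anchors of a side, and the graph of Section~\ref{sec:oneside}, can be computed in $O(N\log N)$ time.
\end{lemma}
\begin{proof}
Keep the maximal intervals with a common top in a balanced search tree. To insert $s$, search for the last index $e$ with $\tp(e)<s$. As in the proof of Lemma~\ref{lem:anchor}, $M(s)$ is empty unless it contains $e$ or $e+1$. If it is nonempty, walk outward over the stored intervals and locate each end of $M(s)$ by binary search in the last interval reached. All but $O(1)$ of the visited intervals are deleted, so the total time is $O(N\log N)$.

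For the point anchors, sweep over the indices $i$, keeping the disks with $i\in M(s)$ in a tree sorted by rank. If $\lambda_F(i)$ exists, it is among them. Each of them beats the lighter ones at $i$, so those covering $i$ form a suffix, and one search finds $\lambda_F(i)$.

For each anchor $(s,i)$ we still need the first index after $i$ outside $s$, and symmetrically the last one before $i$. Use a complete binary tree on the indices. A query climbs from $i$, testing right siblings until it finds a node not covered by $s$, and then descends from that node. It performs at most one test per level in each direction. We run all $O(N)$ queries together in $O(\log N)$ rounds, one level at a time.

Sort the queries by $<$ once, and in each round distribute them stably to the nodes being tested. A node is covered by $s$ exactly when the maximum of $\Phi(\cdot,s)$ over its indices is at most $0$. By Lemma~\ref{lem:monge}, the indices of a node and the disks tested there define a Monge matrix. The algorithm of~\cite{AKMSW87} finds all column maxima of such a matrix in time linear in its number of rows plus columns. Each round therefore takes $O(N)$ time. \qed
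\end{proof}

\subsection{Preprocessing for agreement queries}
\label{sec:queries}

For $s\in S$, $y\in B$, and a position $t$, let $\fwd(s,y,t)$ be the largest position $r\ge t$ such that $s$ and $y$ agree on $(t,r]$. Let $\bwd(s,y,t)$ be the smallest position $l\le t$ such that they agree on $(l,t]$.

For each $y\in B$, store $P\cap y$ and $P\setminus y$ in two balanced trees ordered by index. Each node keeps the nearest-point and farthest-point Voronoi diagrams of its points, prepared for point location~\cite{BCKO08}. This takes $\tO(\mu n)$ time in total. By locating the center of $s$, we can decide whether a node has a point inside $s$, and whether it has one outside $s$. Hence in $\tO(1)$ time we can find the first or last point of either tree, within a given range, that is inside $s$, or that is outside $s$. This computes $\fwd$, $\bwd$, and the run of a pair containing a given index.

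For each position $t$, let $L^+_t$ be $B$ sorted lexicographically by $\sigma_b(t+1),\ldots,\sigma_b(n)$. Let $L^-_t$ be $B$ sorted by $\sigma_b(t),\ldots,\sigma_b(1)$. Each list is obtained from a neighboring one by a stable partition on one bit, as in~\cite{Durbin14}, so all of them take $O(\mu n)$ time. We store each list in a balanced search tree whose nodes also record the lightest disk in their subtrees.

Using $\fwd$ and $\bwd$ for comparisons, we can search for any string $\sigma_s$ in these lists. Each of the following can thus be found in $\tO(1)$ time:
\begin{itemize}
\item the contiguous, possibly empty, range of $L^+_t$ that agrees with $s$ on $(t,r]$, and hence $\light(s,(t,r])$;
\item the contiguous range of $L^-_t$ that agrees with $s$ on $(l,t]$;
\item a disk $z\in B$ minimizing $\bwd(s,z,t)$, since a neighbor of $\sigma_s$ in $L^-_t$ attains the minimum.
\end{itemize}

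For $b\in B$, let $\Pi(b,t)$ be the set of disks on the path from the root to $b$ in the tree of $L^+_t$. For $a\in A$, let $\Pi(a,t)$ be the set of disks met in a search for $\sigma_a$ in that tree, turning right on ties. These sets have size $O(\log N)$.

\begin{observation}\label{obs:pivot}
For all $a\in A$, $b\in B$, and $t$, some $y\in\Pi(a,t)\cap\Pi(b,t)$ satisfies
\[
\fwd(a,b,t)=\min\{\fwd(a,y,t),\fwd(b,y,t)\}.
\]
\end{observation}
\begin{proof}
Take the last common node $y$ of the two paths. The claim is clear if $y=b$. Otherwise the paths turn in opposite directions at $y$, so the suffix of $\sigma_y$ lies weakly between those of $\sigma_a$ and $\sigma_b$. The common prefix of two strings is shared by every string lexicographically between them, which gives the equality. \qed
\end{proof}

\subsection{Channels}

We build $H$ from copies of one device. A {\em channel} has two positions $t\le t'$, a set of senders, and a set of receivers. A {\em sender} is a vertex with data $(b,l,c)$, where $b,c\in B$ and $l\le t$. A {\em receiver} is a vertex with data $(s,l_0,j)$, where $s\in S$ and $j\ge t'$. The sender {\em fits} the receiver if
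\[
l\ge l_0,\qquad b\text{ agrees with }s\text{ on }(l,t],\qquad c\text{ agrees with }s\text{ on }(t',j].
\]

\begin{lemma}\label{lem:channel}
Given a channel with $k$ senders and receivers, in $\tO(k)$ time we can add new vertices and edges so that a sender has a two-edge path through a new vertex to a receiver exactly when it fits that receiver. Each new edge goes from a sender to a new vertex or from a new vertex to a receiver.
\end{lemma}
\begin{proof}
For a receiver, find $z\in B$ minimizing $l_1=\bwd(s,z,t)$. Then $b$ agrees with $s$ on $(l,t]$ if and only if $l\ge l_1$ and $b$ agrees with $z$ on $(l,t]$. Fitting is therefore the conjunction of three conditions:
\begin{enumerate}
\item $l$ lies in $[\max\{l_0,l_1\},n]$;
\item $z$ lies in the range of $L^-_t$ that agrees with $b$ on $(l,t]$;
\item $c$ lies in the range of $L^+_{t'}$ that agrees with $s$ on $(t',j]$.
\end{enumerate}
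In each condition, one party supplies an element and the other supplies a range, in an ordered set of size at most $N$. Take an implicit balanced tree on each of the three sets. Represent an element by its $O(\log N)$ ancestors, including itself, and a range by its $O(\log N)$ canonical nodes. An element is in a range exactly when their representations share a node.

Each sender and each receiver thus has $O(\log^3N)$ triples of nodes, and fitting means sharing a triple. Sort the triples and create a vertex for each one that occurs. Join the senders to their triples and the triples to their receivers. \qed
\end{proof}

Edges entering receivers are always free. Edges leaving senders are free unless we say otherwise. Different channels use different new vertices.

\subsection{Constructing the connecting graph}
\label{sec:connector}

We now prove Lemma~\ref{lem:connector}. Begin with the vertices $\vin(b,l)$ and $\vout(a,j)$, and with free edges $\vin(b,l)\to\vin(b,l-1)$.

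\paragraph{\bf Matching one disk of $B$.}
We will use vertices $V(s,l_0,j)$, which we create when they are needed. For each position $t$, make a channel with $t'=t$. Its senders are the vertices $\vin(b,l)$ with $l\le t$ and $t\in R(l)$, with data $(b,l,b)$. Its receivers are the vertices $V(s,l_0,j)$ with $t\le j$ and $t\in R(j)$, with data $(s,l_0,j)$. By Observation~\ref{obs:split},
\begin{equation}\label{eq:V}
\begin{gathered}
\text{one of these channels leads from $\vin(b,l)$ to $V(s,l_0,j)$ if and only if}\\
\text{$l_0\le l\le j$ and $b$ agrees with $s$ on $(l,j]$.}
\end{gathered}
\end{equation}
No other edges enter the vertices $V$. For each $(a,j)\in K$, add a free edge $V(a,0,j)\to\vout(a,j)$. This gives property (b); if $l>j$, we first walk down to $\vin(b,j)$.

\paragraph{\bf Matching two disks of $B$.}
For property (c), we cannot try every second disk $c$. Instead we arrange that one of the two ends of the path can identify $c$ through Observation~\ref{obs:light}.

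For $(a,j)\in K$, let $l^*=\min_{z\in B}\bwd(a,z,j)$. An {\em address} of $(a,j)$ is a triple $(t,y,t')$ such that
\[
t\in R(l^*),\quad t\le j,\quad y\in\Pi(a,t),\quad t'\in R(r),\quad t\le t'\le r,
\qquad\text{where }r=\min\{j,\fwd(a,y,t)\}.
\]
There are $O(\log^3N)$ addresses, and for each of them $a$ agrees with $y$ on $(t,t']$. We use a separate channel, with positions $t$ and $t'$, for each triple $(t,y,t')$ that occurs below. For each address $(t,y,t')$ of $(a,j)$ we do two things.
\begin{enumerate}[label=(R\arabic*),leftmargin=3em]
\item If $t'<j$ and $c=\light(a,(t',j])$ exists, add an edge from $V(a,0,\bwd(a,c,j))$ to $\vout(a,j)$ that pays for $c$.
\item Make $\vout(a,j)$ a receiver of the channel $(t,y,t')$, with data $(a,0,j)$.
\end{enumerate}
These channels have two kinds of senders. In both, $c=\light(y,(i,t'])$, which exists because $y$ agrees with itself, and the edges leaving the sender pay for $c$.
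\begin{enumerate}[label=(S\arabic*),leftmargin=3em]
\item Take any $b\in B$ and position $l$, any $t\in R(l)$ with $t\ge l$, and any $y\in\Pi(b,t)$. Put $i=\fwd(b,y,t)$. For each $t'\in R(i)$ with $t'>i$, the vertex $\vin(b,l)$ is a sender of $(t,y,t')$ with data $(b,l,c)$.
\item Take any $y\in B$ and position $i$, and any $t,t'\in R(i)$ with $t\le i<t'$. The vertex $V(y,t,i)$ is a sender of $(t,y,t')$ with data $(y,t,c)$.
\end{enumerate}
Altogether there are $\tO(\mu n+|K|)$ vertices, senders, and receivers to be given to the channels, and each is found in $\tO(1)$ time. We group them by sorting. Lemma~\ref{lem:channel} then gives the claimed construction time.

\paragraph{\bf Proof of property (a).}
The initial steps from $\vin(b,l)$ to $\vin(b,l-1)$ only enlarge the interval $(l,j]$, so we may ignore them. If the path ends with the free edge from $V(a,0,j)$, or with an edge from (R1), the claim follows from \eqref{eq:V}. Otherwise the path ends in a channel $(t,y,t')$ and pays for $c=\light(y,(i,t'])$, where $t\le i<t'\le j$.

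The disk $a$ agrees with $y$ on $(t,t']$, and hence with $c$ on $(i,t']$. Since the sender fits, $a$ also agrees with $c$ on $(t',j]$. So $a\cup c$ covers $(i,j]$.

For a sender from (S1), fitting says that $a$ agrees with $b$ on $(l,t]$, and both agree with $y$ on $(t,i]$. For a sender from (S2), \eqref{eq:V} gives $t\le l\le i$, and both $a$ and $b$ agree with $y$ on $(l,i]$. In either case $a\cup b$ covers $(l,i]$.

\paragraph{\bf Proof of property (c).}
We have $\sigma_a(q)=\sigma_c(q)=0$ and $\sigma_b(q)=1$. We may therefore increase $i$ to $\fwd(a,b,l)$, which is less than $q$, without affecting the hypotheses. Since $a$ agrees with $c$ on $(i,j]$, we have $l^*\le i$.

Let $t$ be the split of $[\min\{l,l^*\},i]$. It belongs to $R(l)$, $R(l^*)$, and $R(i)$. Choose $y\in\Pi(a,t)$ as follows.
\begin{itemize}
\item If $t\ge l$, then $\fwd(a,b,t)=i$. Take $y$ from Observation~\ref{obs:pivot} applied to $a$ and $b$. Then $y\in\Pi(b,t)$ and $\min\{\fwd(a,y,t),\fwd(b,y,t)\}=i$.
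\item If $t<l$, then $t\ge l^*$, so some $z\in B$ agrees with $a$ on $(t,j]$. Take $y$ from Observation~\ref{obs:pivot} applied to $a$ and $z$. Then $\fwd(a,y,t)\ge j$.
\end{itemize}
In both cases $r=\min\{j,\fwd(a,y,t)\}$ is at least $i$. Let $t'$ be the split of $[i,r]$. Then $t'\in R(i)$, and $(t,y,t')$ is an address of $(a,j)$.

Suppose first that $t'<q$. Then $q\in(t',j]\subseteq(i,j]$, so $\light(a,(t',j])=c$. Rule (R1) has added an edge from $V(a,0,i')$ to $\vout(a,j)$ paying for $c$, where $i'=\bwd(a,c,j)\le i$. By \eqref{eq:V}, $\vin(b,l)$ reaches $V(a,0,i')$ for free, after walking down to $\vin(b,i')$ if $i'<l$.

Suppose now that $t'\ge q$. Then $q\in(i,t']$, and $y$, $a$, and $c$ all agree on this interval. Hence $\light(y,(i,t'])=c$.

If $t\ge l$, then $\fwd(a,y,t)\ge t'>i$ forces $\fwd(b,y,t)=i$. So (S1) makes $\vin(b,l)$ a sender of $(t,y,t')$ with data $(b,l,c)$. It fits $\vout(a,j)$, because $a$ agrees with $b$ on $(l,t]$ and with $c$ on $(t',j]$.

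If $t<l$, then $b$, $a$, and $y$ all agree on $(l,i]$, so $\vin(b,l)$ reaches $V(y,t,i)$ for free. By (S2), that vertex is a sender of $(t,y,t')$ with data $(y,t,c)$, and it fits $\vout(a,j)$.

In every case we have found a path of length $w(c)$. This completes the proof of Lemma~\ref{lem:connector}.

\subsection{Putting it all together}

By Lemma~\ref{lem:oneside} and Dijkstra's algorithm, the anchors and the one-sided instances take $O(N\log N)$ time. If $\mu=0$, nothing else is needed.

Otherwise there are $O(\mu N\log N)$ primary and secondary runs, and each is computed in $\tO(1)$ time by Section~\ref{sec:queries}. For a primary run of the third kind, we first use binary search to find a point whose abscissa lies in the projection of $a\cap b$. Since $|K|=O(\mu N)$, building $H$ and $H'$ takes $\tO(\mu N)$ time. So does running Dijkstra's algorithm on $G$.

Only three steps used the shape of the disks, and all three carry over to halfplanes. Assume, after a rotation if necessary, that no bounding line is vertical. Let $A$ be the lower halfplanes and $B$ the upper ones. For Lemma~\ref{lem:monge}, order the halfplanes $y\le u_sx+v_s$ by slope and take $\Phi(i,s)=(0,y_i-u_sx_i-v_s)$; treat $B$ by reflection. Observation~\ref{obs:overlap} holds because a vertical line that meets $a\cap b$ is contained in $a\cup b$. In Section~\ref{sec:queries}, convex hulls replace the Voronoi diagrams.

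\begin{theorem}\label{thm:main}
Let $P$ be a set of $n$ points in a strip, and let $S$ be a set of $m$ weighted unit disks with no center in the interior of the strip. Suppose that one side of the strip has $\mu$ of the centers, and let $N=n+m$. A minimum-weight subset of $S$ covering $P$ can be computed, or its nonexistence detected, in
\[
O(N\log N+\mu N\log^{O(1)}N)
\]
time. In particular, the line-separable problem takes $O(N\log N)$ time. The same bound holds for covering $n$ points by $m$ weighted halfplanes, $\mu$ of which are upper halfplanes.
\end{theorem}

\section{A matching lower bound}
\label{sec:lower}

In the Orthogonal Vectors problem we are given two sets $U,W\subseteq\{0,1\}^d$ of $\nu$ vectors each, and must decide whether some $u\in U$ and $v\in W$ satisfy $u_tv_t=0$ for all $t$. The Orthogonal Vectors Hypothesis asserts that there is no $O(\nu^{2-\delta}d^{O(1)})$ time algorithm for any $\delta>0$. It follows from the Strong Exponential Time Hypothesis~\cite{Williams05}.

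\begin{theorem}\label{thm:lower}
Let $0<\gamma\le1$ and $\varepsilon>0$. Suppose that the weighted strip-separable unit-disk problem with $\mu\le N^\gamma$ can be solved in $O(N^{1+\gamma-\varepsilon})$ time. Then Orthogonal Vectors can be solved in $O(\nu^{2-\min\{\gamma,\varepsilon\}}d^{O(1)})$ time. It suffices that the algorithm handle integer weights of size $O(N)$ and rational coordinates with $O(\log N)$ bits.
\end{theorem}
\begin{proof}
Assume $d\ge2$. We first encode $U$ and a nonempty subset $W'\subseteq W$ in one instance. For convenience the disks have radius $5$, and the strip is $|y|\le1$. Put $\eta=1/(100\nu^2)$ and $\Lambda=4\nu$.

For the $k$-th vector $u$ of $U$, where $1\le k\le\nu$, and each {\em stage} $t=1,\ldots,d$, create a disk $D(k,t)$ centered at
\[
(6t+k\eta,\,-5+\eta/10)\ \text{ if }u_t=0,\qquad (6t+k\eta,\,-5)\ \text{ if }u_t=1 .
\]
Its weight is $\Lambda+k$ if $t=1$, $\Lambda-k$ if $t=d$, and $\Lambda$ otherwise. Create the points
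\[
z_t=(6t,0)\quad(1\le t\le d),\qquad
p_{t,j}=\bigl(6t+3+(j+\tfrac12)\eta,\,-1\bigr)\quad(1\le t<d,\ 0\le j\le\nu).
\]
Add the reflections of the points $p_{t,j}$ in the $x$-axis. Finally, construct disks from $W'$ in the same way and reflect them in the $x$-axis.

Since $0<(k\eta)^2\le\eta/100$, the disk $D(k,t)$ covers $z_t$ exactly when $u_t=0$. It meets the line $y=-1$ in an interval with midpoint $6t+k\eta$ and half-length in $[3,3+\eta/2)$. So it covers $p_{t,j}$ exactly when $j<k$, and $p_{t-1,j}$ exactly when $j\ge k$. It covers no other point. The upper disks behave symmetrically.

The points $p_{t,0}$ and $p_{d-1,\nu}$, and their reflections, force every cover to use a disk from every stage on each side. A cover with more than $2d$ disks has weight at least $2d\Lambda-2\nu+(\Lambda-\nu)>2d\Lambda$.

Now consider a choice of exactly one disk per stage and side, with lower disks $D(k_1,1),\ldots,D(k_d,d)$. These cover all points $p_{t,j}$ exactly when $k_1\ge\cdots\ge k_d$, and their weight is $d\Lambda+k_1-k_d$. The same holds above the strip. A cover therefore has weight at most $2d\Lambda$ exactly when its lower disks are those of a single $u\in U$ and its upper disks are those of a single $v\in W'$. Such a choice covers every $z_t$ exactly when $u$ and $v$ are orthogonal.

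The instance has $\nu\le N=O(d\nu)$ and $\mu=d|W'|$. If $d>\nu^\gamma$, brute force solves Orthogonal Vectors in $O(\nu^2d)=O(\nu^{2-\gamma}d^2)$ time. Otherwise, split $W$ into $O(\nu^{1-\gamma}d)$ groups of at most $\lfloor\nu^\gamma/d\rfloor$ vectors. Each group gives an instance with $\mu\le N^\gamma$, which is built and solved in $O(d\nu+(d\nu)^{1+\gamma-\varepsilon})$ time. Summing over the groups proves the theorem. \qed
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKMSW87}
A.~Aggarwal, M.~M. Klawe, S.~Moran, P.~Shor, and R.~Wilber.
Geometric applications of a matrix-searching algorithm.
{\em Algorithmica}, 2:195--208, 1987.

\bibitem{AEMN06}
C.~Amb\"uhl, T.~Erlebach, M.~Mihal\'ak, and M.~Nunkesser.
Constant-factor approximation for minimum-weight (connected) dominating sets in unit disk graphs.
In {\em Proc. APPROX-RANDOM}, pages 3--14, 2006.

\bibitem{BCKO08}
M.~de~Berg, O.~Cheong, M.~van Kreveld, and M.~Overmars.
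{\em Computational Geometry: Algorithms and Applications}. Springer, 3rd edition, 2008.

\bibitem{CG14}
T.~M. Chan and E.~Grant.
Exact algorithms and APX-hardness results for geometric packing and covering problems.
{\em Computational Geometry: Theory and Applications}, 47:112--124, 2014.

\bibitem{CDD10}
F.~Claude, G.~K. Das, R.~Dorrigiv, S.~Durocher, R.~Fraser, A.~L\'opez-Ortiz, B.~G. Nickerson, and A.~Salinger.
An improved line-separable algorithm for discrete unit disk cover.
{\em Discrete Mathematics, Algorithms and Applications}, 2:77--88, 2010.

\bibitem{Durbin14}
R.~Durbin.
Efficient haplotype matching and storage using the positional Burrows--Wheeler transform (PBWT).
{\em Bioinformatics}, 30:1266--1272, 2014.

\bibitem{FG88}
T.~Feder and D.~H. Greene.
Optimal algorithms for approximate clustering.
In {\em Proc. STOC}, pages 434--444, 1988.

\bibitem{FL17}
R.~Fraser and A.~L\'opez-Ortiz.
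The within-strip discrete unit disk cover problem.
{\em Theoretical Computer Science}, 674:99--115, 2017.

\bibitem{LW23}
G.~Liu and H.~Wang.
On the line-separable unit-disk coverage and related problems.
In {\em Proc. ISAAC}, pages 51:1--51:14, 2023. Full version: arXiv:2309.03162.

\bibitem{LW24}
G.~Liu and H.~Wang.
On line-separable weighted unit-disk coverage and related problems.
In {\em Proc. MFCS}, article 70, 2024. arXiv:2407.00329.

\bibitem{LW25}
G.~Liu and H.~Wang.
Minimum-weight half-plane hitting set.
In {\em Proc. CCCG}, 2025. arXiv:2506.16979.

\bibitem{PW22}
L.~Pedersen and H.~Wang.
Algorithms for the line-constrained disk coverage and related problems.
{\em Computational Geometry: Theory and Applications}, 105--106:101883, 2022.

\bibitem{WX24}
H.~Wang and J.~Xue.
Algorithms for halfplane coverage and related problems.
In {\em Proc. SoCG}, pages 79:1--79:15, 2024.

\bibitem{Williams05}
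R.~Williams.
A new algorithm for optimal 2-constraint satisfaction and its implications.
{\em Theoretical Computer Science}, 348:357--365, 2005.

\end{thebibliography}
\end{document}
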